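# Order of the synchronization transition in noisy rotors with inertia: The exact tricritical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when synchrony sets in continuously, and when through a first-order transition, in globally coupled rotors with noise and inertia. We treat coupling without phase shift and a class of symmetric frequency distributions that contains the Gaussian, Lorentzian, stable and Laplace laws. We prove that the two regimes are separated, in the plane of the inertia $M$ and the frequency width $D$, by a single strictly decreasing tricritical line, and we derive its exact asymptotics. For Gaussian frequencies, $D^2\simeq 1/(2M)$ at small inertia and $D^2\simeq 3/(\sqrt{2\pi}\,M^{3/2}\ln M)$ at large inertia. For Lorentzian frequencies, the transition is of first order at both low and high temperature. With distributed moments of inertia, the order of the transition can alternate arbitrarily many times as $D$ grows.

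## Introduction

Oscillators with different natural frequencies develop a collective rhythm when their coupling is strong enough [1]. For phase oscillators with a symmetric unimodal frequency distribution, the rhythm emerges continuously, and noise does not change this [2]. Inertia does. Without noise it produces jumps and hysteresis [3], and an arbitrarily small inertia can alter the order of the transition [4].

When noise and inertia act together, both types of transition occur. Acebrón, Bonilla and Spigler [5] estimated a critical inertia for Lorentzian frequencies from a closure of the Kramers equation, and compared it with numerical solutions. Gupta, Campa and Ruffo [6] analyzed the linear threshold and reported first-order transitions in simulations. Komarov, Gupta and Pikovsky [7] expressed the stationary order parameter exactly through an infinite matrix continued fraction. Its numerical evaluation showed a first-order transition for sufficiently broad Gaussian distributions. Analytical criteria were later obtained for small inertia [8].

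The closest work is that of Kostin and Smirnov [9]. They reduced the cubic response of a rotor to quadratures, and showed that at any positive inertia the synchronized branch turns backward when the frequency distribution is broad enough. They left the dependence on inertia, including the small- and large-inertia asymptotics, for later study. To our knowledge, it has not been proved that the branch reverses only once, either as a function of the width or as a function of the inertia.

In this work we prove both statements, for all values of the inertia, and find the asymptotics of the resulting tricritical line. The main step is to write the cubic coefficient as the difference of two positive terms and to establish two monotonicity properties of their kernels. We then show that uniqueness fails when the moments of inertia are distributed.

## Basic model

We consider the model of Ref. [7] without phase shift,

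$$m_i\ddot\phi_i+\gamma\dot\phi_i=\gamma\nu_i+\mathcal K R\sin(\psi-\phi_i)+\sqrt{\gamma T}\,\eta_i ,\tag{1}$$

where $Re^{i\psi}=N^{-1}\sum_j e^{i\phi_j}$ and the $\eta_i$ are independent white noises with correlator $2\delta(t-t')$. We measure time in units of $\gamma/T$ and set $M=mT/\gamma^2$, $\omega=\gamma\nu/T$, $K=\mathcal K/T$. Frequencies and moments are independent. The frequencies have an even density $g(\omega)$, and the moments have a distribution $f(M)$ on a bounded subset of $M>0$.

For $N\to\infty$ and a stationary mean field, the angle $\theta=\phi-\psi$ of a rotor obeys

$$M\ddot\theta+\dot\theta=\omega-A\sin\theta+\eta,\qquad A=KR. \tag{2}$$

This process has a unique stationary law, with finite velocity moments [10]. Let $F(A)$ be the stationary mean of $e^{i\theta}$, averaged over $g$ and $f$. It is real by symmetry, and the synchronized states are given parametrically by [7]

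$$R=F(A),\qquad K=A/F(A).\tag{3}$$

The function $F$ is continuous. Indeed, the stationary laws are tight for bounded $A$ because the force is bounded, and their weak limits are stationary, so uniqueness gives continuity.

We show below that $F=\chi_1A+\chi_3A^3+O(A^5)$ with $\chi_1>0$. A synchronized branch therefore leaves the unsynchronized state at the linear threshold $K_c^{(1)}=1/\chi_1$ of Refs. [5,6], with

$$K-K_c^{(1)}=-\chi_3\,\big(K_c^{(1)}\big)^4R^2+O(R^4).\tag{4}$$

We call the transition *continuous* if $\chi_3<0$, *first order* if $\chi_3>0$, and *tricritical* if $\chi_3=0$.

In the first-order case, $F(A)/A$ initially rises above $\chi_1$ and is bounded by $1/A$. It thus has a maximum $1/K_c^{(2)}>\chi_1$. By continuity, at least two synchronized states exist for every $K_c^{(2)}<K<K_c^{(1)}$.

It remains to specify the frequencies. Let $g(\omega)=g_1(\omega/D)/D$, with characteristic function $\hat g(t)=\hat g_1(Dt)$. We assume that

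$$W(y)\equiv-\hat g_1'(y)>0\ \text{ for } y>0,\qquad \ln W \text{ is a concave function of } \ln y.\tag{5}$$

Then $W$ is the probability density of a positive random variable $Y$. We also assume that its mean, $\mathbb E Y=\pi g_1(0)$, is finite. These conditions hold for the symmetric stable laws

$$\hat g_1(y)=e^{-y^\alpha/\alpha},\qquad W(y)=y^{\alpha-1}e^{-y^\alpha/\alpha},\qquad 0<\alpha\le2,\tag{6}$$

which include the Gaussian ($\alpha=2$) and the Lorentzian ($\alpha=1$). They also hold for the Laplace law, where $W=2y/(1+y^2)^2$.

Since $F$ is linear in $f$, we take a single value of $M$ until the last section before the conclusion.

## Thermodynamic limit: The Kramers equation and the cubic coefficient

We first expand the stationary state in $A$. The expansion is the recursion of Ref. [9] written along characteristics, and is a classical counterpart of the real-time Coulomb gas for a tilted cosine potential [11].

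For $\varphi_k(s)=\langle e^{ik\theta+isM\dot\theta}\rangle$, the stationary Kramers equation reads

$$\frac{k-s}{M}\,\varphi_k'+(i\omega s-s^2)\varphi_k=\frac{As}{2}(\varphi_{k+1}-\varphi_{k-1}).$$

Integrating along $M\dot s=k-s$ from $s(0)=s$, and using $|\varphi_k|\le1$ and $\varphi_0(0)=1$, gives

$$\varphi_k(s)=\delta_{k0}\,e^{M(i\omega s-s^2/2)}-\frac A2\int_0^\infty\! dt\,s(t)\,e^{\int_0^t(i\omega s-s^2)dt'}\,(\varphi_{k+1}-\varphi_{k-1})(s(t)).\tag{7}$$

In the supremum norm, the integral operator is bounded by $A$ times the largest value of $\int|s|\,e^{-\int s^2}dt$. The times with $|s|\ge1/2$ contribute at most $2$, since there $|s|\le 2s^2$. The other times contribute at most $M/2$: for $k\neq0$ we have $|\dot s|\ge1/(2M)$ there, and for $k=0$ we have $|s|\,dt=M|ds|$. Hence the iteration of (7) converges absolutely for $A<1/(2+M/2)$, uniformly in $\omega$.

The term of order $n$ in $\varphi_1(0)$ is a sum over paths $k(t)$ that start at $1$, jump by $\epsilon_j=\pm1$ at times $t_1<\dots<t_n$, and end at $0$. Only odd $n$ occur. Along a path, $M\dot s=k-s$ and $s(0)=s(\infty)=0$, so that $\int s=\int k$ and $\int s^2=\int ks$. Averaging over $\omega$ and writing $s_j=s(t_j)$, we obtain

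$$\chi_n=\sum_{\rm paths}\int\prod_{j=1}^n\Big(-\frac{\epsilon_js_j}{2}\,dt_j\Big)\;\hat g\Big(\int_0^\infty\! k\,dt\Big)\,e^{-\int_0^\infty ks\,dt}.\tag{8}$$

We use throughout the functions and abbreviations

$$x(a)=1-e^{-a},\qquad h(a)=a-x(a),$$
$$x=x(a),\quad w=x(c),\quad u=t/M,\quad X=x(u),\quad H=Mh(u).$$

For $n=1$, Eq. (8) gives the known result $\chi_1=\frac12\int_0^\infty Xe^{-H}\hat g\,dt>0$. For $n=3$ there are three paths.

*The path $1\to2\to1\to0$.* Here $s>0$ for $t>0$. Introduce the clock $\Lambda(t)=\int_0^tks\,dt'$ and set $\Lambda_j=\Lambda(t_j)$. The change of variables from the $t_j$ to the $\Lambda_j$ is triangular, with Jacobian $2s_1s_2s_3$. The path therefore contributes

$$-\frac1{16}\int_{0<\Lambda_1<\Lambda_2<\Lambda_3}\!d^3\Lambda\;e^{-\Lambda_3}\,\hat g(t_*)=-\frac1{16}\,\mathbb E\,\hat g(t_*),\qquad t_*=\int_0^\infty k\,dt .$$

In the last expression, the $\Lambda_j$ are the first three points of a Poisson process of unit rate. From $k\,dt=d\Lambda/k+M\,ds$ we find

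$$t_*=\tilde t+Ms_3,\qquad \tilde t=\Lambda_1+\tfrac12(\Lambda_2-\Lambda_1)+(\Lambda_3-\Lambda_2),\qquad 0<s_3<2.\tag{9}$$

Let $\Pi(t)={\rm Prob}(t_*\le t)$. Then $\mathbb E\,\hat g(t_*)=\mathbb E\,\Pi(Y/D)$.

*The paths $1\to0\to\sigma\to0$, with $\sigma=\pm1$.* Let the first and third stages last $Ma$ and $Mc$. Then

$$s_1=x,\qquad s_3=\sigma w+s_2(1-w),$$
$$\int k\,dt=M(a+\sigma c),\qquad \int ks\,dt=M[h(a)+h(c)+\sigma s_2w].$$

We use $s_2\in(0,x)$ in place of the duration of the second stage. The product in (8) becomes $-(M^3/8)\,x\,s_3\,da\,ds_2\,dc$.

Since $\sigma s_3=\partial_c[h(c)+\sigma s_2w]$, we can integrate by parts in $c$. The boundary terms are odd in $\sigma$ and cancel. Integration over $s_2$ leaves

$$-\frac{M^2}{8}\sum_{\sigma=\pm1}\sigma\int_0^\infty\!\!\int_0^\infty da\,dc\;\frac xw\,\big(1-e^{-\sigma Mxw}\big)\,e^{-M[h(a)+h(c)]}\,\hat g'\big(M(a+\sigma c)\big).$$

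For $\sigma=+1$ we set $u=a+c$. For $\sigma=-1$ we use the oddness of $\hat g'$ to fold the region $a<c$ onto $a>c$, which replaces $x/w$ by $x/w-w/x$. We then set $a=c+u$ and integrate over $w$ instead of $c$, using $x=w+(1-w)X$ and $h(a)=h(c)+h(u)+wX$.

Adding the three paths, we arrive at

$$\boxed{\,16\chi_3=\mathbb E\big[P(Y/D)-\Pi(Y/D)\big],\qquad P=P_++P_-\,}\tag{10}$$

with two positive kernels. The first, in which $c=u-a$, is

$$P_+(t)=2M^2\int_0^u\!da\int_0^1\!d\zeta\;x^2e^{-U},\qquad U=M[h(a)+h(c)+\zeta xw].\tag{11}$$

The second, in which $x=w+(1-w)X$, is

$$P_-(t)=2MXe^{-H}J,\qquad J=\int_0^1\!dw\Big(\frac1w+\frac1x\Big)\big(1-e^{-Mxw}\big)e^{-Mv},\tag{12}$$

where $v=2h(c)-w^2+Xw^2$.

Thus the second harmonic of the angle favors a continuous transition, while the distortion of the velocity distribution (the passage through $k=0$) favors a first-order one. As $D\to0$, Eq. (10) gives $\chi_3\to-1/16$, the cubic coefficient of the equilibrium function $I_1(A)/I_0(A)$.

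## Monotonicity of the kernels

We now prove the following properties.

**(A)** *At fixed $M$, the ratio $P(t)/\Pi(t)$ decreases strictly from $\infty$ to $0$.*

**(B)** *At fixed $t>0$, $P$ increases strictly with $M$, while $\Pi$ is nonincreasing in $M$.*

We need a few elementary facts. The function

$$\ell(a)=\frac{h(a)}{x(a)}=\frac a2\coth\frac a2+\frac a2-1$$

is convex, with $\ell(0)=0$ and $\ell'(0)=1/2$. Consequently,

$$\ell(a)+\ell(c)\le\ell(a+c),\qquad \frac{d\ln x}{d\ln h}=1-\ell'\le\frac12.\tag{13}$$

Also, $h$ is convex and $h(u)/u^2$ decreases. For $a+c=u$ this gives

$$\tfrac12h(u)\le h(a)+h(c)=h(u)-xw.\tag{14}$$

Finally, $h(c)=\sum_{n\ge2}w^n/n$, and $h(u)\ge u^2/(2+u)$.

It follows from (11), (12) and (14) that

$$P_+\le\min\big(2Mt,\;4tHe^{-H/2}\big),\qquad J\le2M.\tag{15}$$

The variable $\tilde t$ in (9) is a sum of independent exponential variables with rates $1,2,1$. Hence

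$$\Pi(t)\le{\rm Prob}(\tilde t\le t)\le t^3/3,\qquad {\rm Prob}(\tilde t\le t)\simeq t^3/3\quad(t\to0).\tag{16}$$

As $t\to0$, $P/t$ tends to $2J|_{X=0}>0$. As $t\to\infty$, $P\to0$ and $\Pi\to1$. This gives the limits in (A).

### Dependence on $t$

We compare both kernels with $H^{3/2}e^{-H/2}$. Property (A) follows from

$$\frac{d\ln P}{d\ln H}\le\frac{3-H}{2}<\frac{d\ln\Pi}{d\ln H}.\tag{17}$$

*The kernel $P_-$.* The integrand of $J/X$ is the product of $(x+w)/X$, $(1-e^{-Mxw})/(xw)$ and $e^{-Mv}$. Each factor decreases with $X$ at fixed $w$. By (13), $d\ln P_-/d\ln H\le1-H$.

*The kernel $P_+$.* The substitution $h(a)=\xi h(u)$ gives

$$P_+=2MH\int_0^1\!d\xi\int_0^1\!d\zeta\;x\,e^{-U},\qquad U=(1-\zeta)M[h(a)+h(c)]+\zeta H.$$

At fixed $\xi$ we have $da/du=\ell(a)/\ell(u)$. By (13), $dc/du\ge\ell(c)/\ell(u)$. Therefore

$$\frac{d[h(a)+h(c)]}{dh(u)}\ge\frac{h(a)+h(c)}{h(u)}\ge\frac12 .$$

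Thus $dU/dH\ge1/2$, while $d\ln x/d\ln H\le1/2$. This proves the first inequality in (17).

*The kernel $\Pi$.* The ratios $\Lambda_1/\Lambda_3$ and $\Lambda_2/\Lambda_3$ are independent of $\Lambda_3$. Fix them, so that $k$ is a fixed function of $\xi=\Lambda/\Lambda_3\in[0,1]$. Define

$$\lambda=\frac{\Lambda_3}M,\qquad \tilde u=\frac1M\int_0^tk\,dt',\qquad S=\frac s\lambda,\qquad \Delta=\frac{s-x(\tilde u)}{\lambda}.$$

As functions of $\xi$, these quantities obey

$$\tilde u'=\frac1S,\qquad S'=\frac1{\lambda S}-\frac1k,\qquad \Delta'=1-\frac1k-\frac\Delta S.\tag{18}$$

On the first stage, $\Delta=0$, $h(\tilde u)=\lambda\xi$, and $S=\xi/\ell(\tilde u)$ decreases with $\lambda$. The comparison principle for (18) then shows that $S$ decreases with $\lambda$ at every $\xi>0$. In turn, $\Delta$ is nonincreasing in $\lambda$ and lies between $0$ and $\int_0^\xi(1-1/k)\,d\xi'$.

It follows that $t_*=M\tilde u(1)$ increases with $\Lambda_3$. Moreover, by (9),

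$$Mh(t_*/M)=\Lambda_3\Big[\int_0^1\frac{d\xi}{k}+\Delta(1)\Big],\tag{19}$$

where the bracket lies in $[\frac12,1]$ and is nonincreasing in $\Lambda_3$. So $t_*\le t$ is equivalent to $\Lambda_3\le\tau(H)$, where $\tau(H)/H$ is nondecreasing and at most $2$.

The kernel $\Pi$ is the average, over the two ratios, of $\Psi(\tau(H))$, where $\Psi(\tau)=\frac12\int_0^\tau z^2e^{-z}dz$. We have

$$\frac{d\ln\Psi}{d\ln\tau}=\frac1{Z(\tau)},\qquad Z(\tau)=\sum_{n\ge0}\frac{2\tau^n}{(n+3)!}.$$

For $0\le\tau\le6$,

$$(6-\tau)Z(\tau)=\sum_{n\ge0}\frac{2(3-n)\tau^n}{(n+3)!}\le2+\frac\tau6+\frac{\tau^2}{60}<4 .$$

Hence $1/Z(\tau)>(6-\tau)/4$ for all $\tau\ge0$. We conclude that

$$\frac{d\ln\Psi(\tau(H))}{d\ln H}\ge\frac1{Z(2H)}>\frac{3-H}2 .$$

Averaging proves the second inequality in (17), and with it (A).

### Dependence on $M$

At fixed $\Lambda_j$, Eq. (9) reads $t_*=\tilde t+\Lambda_3S(1)$. Since $S$ decreases with $\lambda=\Lambda_3/M$, the variable $t_*$ increases with $M$. This proves (B) for $\Pi$.

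For $P$, let $\mathcal M=M\,\partial/\partial M$, taken at fixed $t$ and, inside (11), at fixed $Ma$ and $Mc$. Define

$$j(a)=x-ae^{-a}=\sum_{n\ge2}\frac{x^n}{n(n-1)}\ge\frac{x^2}2 .$$

Then $\mathcal M[Mx(a)]=Mj(a)$ and $\mathcal M[Mh(a)]=-Mj(a)$. The kernel $P_+$ can decrease with $M$, so we must show that $P_-$ compensates for it.

*The kernel $P_+$.* Write $U=H-b$, with $b=(1-\zeta)Mxw$. We have

$$-\mathcal MU\ge(1-\zeta)M[j(a)+j(c)]\ge b,\qquad \mathcal M(Mx^2)=Mx\,[2j(a)-x]\ge-Mx^2(1-x).$$

The function $e^b(b-1+x)$ increases for $b\ge0$. Therefore

$$\mathcal M\big(Mx^2e^{-U}\big)\ge Mx^2e^{-H}e^b(b-1+x)\ge-Mx^2(1-x)\,e^{-H}.$$

Integrating over $Ma\in(0,t)$ and over $\zeta$ gives

$$\mathcal MP_+\ge-\tfrac23M^2X^3e^{-H}.\tag{20}$$

*The kernel $P_-$.* With $V=v+\zeta xw$, Eq. (12) becomes

$$J=\int_0^1\!d\zeta\int_0^1\!dw\,M(x+w)\,e^{-MV}=\int_0^1\!d\zeta\int_0^\infty\frac{e^{-MV}\,d(MV)}{q}.\tag{21}$$

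Here, with $r=w/(1-w)$, direct differentiation gives

$$q\equiv\frac{\partial_wV}{x+w}=\zeta+r+\frac{1-\zeta}{2/X+1/r}.$$

The function $q$ increases with both $w$ and $X$, and satisfies $q\le1+r=1/(1-w)$.

As $M$ grows at fixed $t$, $X$ decreases and $MX$ increases. At fixed $w$, $MV$ is a linear combination of $M$ and $MX$ with nonnegative coefficients, so it increases. At fixed $MV$, therefore, both $w$ and $q$ decrease. Hence $\mathcal MJ\ge0$.

We also need a lower bound on $J$. Insert $1/q\ge1-w$ into (21) and integrate by parts. Since $V\ge v\ge2Xh(c)$ and $2h(c)\ge c-c_0$, with $c_0=1-\ln2$, we get

$$J\ge\int_0^1\!d\zeta\int_0^1\!dw\,\big(1-e^{-MV}\big)\ge\int_{c_0}^\infty\! dc\,e^{-c}\big(1-e^{-MX(c-c_0)}\big)=\frac2e\,\frac{MX}{1+MX}.$$

The prefactor of $J$ in (12) obeys

$$\mathcal M\ln\big(MXe^{-H}\big)=\frac{j(u)}{X}(1+MX)\ge\frac X2(1+MX).$$

Combining these estimates gives

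$$\mathcal MP_-\ge\tfrac2e\,M^2X^3e^{-H}.\tag{22}$$

Since $2/e>2/3$, the sum of (20) and (22) is positive. This completes the proof of (B).

## Phase transitions in the case of equal moments of inertia

**Main result.** *Under the assumptions on $g$ stated above, there is a continuous, strictly decreasing function $D_{tc}(M)$ that maps $(0,\infty)$ onto $(0,\infty)$. The transition is continuous for $D<D_{tc}(M)$ and first order for $D>D_{tc}(M)$. If $\mathbb EY^3<\infty$, then*

$$MD_{tc}^2\to\frac{\mathbb EY^3}{6\,\mathbb EY}=\frac{|g_1''(0)|}{2g_1(0)}\qquad(M\to0).\tag{23}$$

*For the stable laws (6),*

$$D_{tc}^{\,\alpha}\simeq\frac{3}{\Gamma\!\big(\frac{\alpha+1}2\big)\,(2M)^{(\alpha+1)/2}\ln M}\qquad(M\to\infty).\tag{24}$$

*Uniqueness of the tricritical width.* As $D\to0$, $16\chi_3\to-1$. As $D\to\infty$, Eqs. (15) and (16) and dominated convergence give $16D\chi_3\to2J|_{X=0}\,\mathbb EY>0$. So $\chi_3$ has a zero, in agreement with Ref. [9].

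To show that the zero is unique, we use the classical variation-diminishing argument [12]. By (A), $P-\Pi$ is positive below some $t_0$ and negative above it. For $D'>D$, condition (5) makes $\kappa(t)=W(D't)/W(Dt)$ nonincreasing. It is not constant, because $W$ would then be a pure power, which is not integrable. Thus

$$\int_0^\infty(P-\Pi)\,W(Dt)\,[\kappa(t)-\kappa(t_0)]\,dt>0 .$$

By (10), this means that

$$\frac{\chi_3(D')}{D'}>\kappa(t_0)\,\frac{\chi_3(D)}{D}.$$

Once $\chi_3$ is nonnegative, it is positive at all larger widths. This defines $D_{tc}(M)$.

*Small inertia.* Set $D=\delta/\sqrt M$, so that $t=\sqrt M\,Y/\delta$ in (10). As $M\to0$, we have $H\to0$ and $u\to\infty$. Equation (11) then gives $P_+\simeq2Mt$, while $P_-\le4M^2$ is negligible.

By (9), $\Pi(t)$ lies between ${\rm Prob}(\tilde t\le t-2M)$ and ${\rm Prob}(\tilde t\le t)$, so $\Pi\simeq t^3/3$. With (15) and (16) as dominating bounds,

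$$\frac{16\chi_3}{M^{3/2}}\to\frac{2\,\mathbb EY}{\delta}-\frac{\mathbb EY^3}{3\delta^3}.$$

The sign change of this limit, together with uniqueness, proves (23).

*Large inertia.* The integrand of $J$ is at most

$$\frac2w\,\min\big[1,\,Mw(w+X)\big]\,e^{-2Mw^3/3}.$$

Splitting the integral at $w=M^{-1/2}$ and $w=M^{-1/3}$, and using $MX^2\le2H$, we find for $M\ge2$

$$J\le\tfrac13\ln M+2+3\sqrt H .$$

Conversely, let $t=O(\sqrt M)$, so that $X=O(M^{-1/2})$. For any small $\epsilon>0$, the integrand equals $(2/w)(1+o(1))$ on the range $M^{-1/2+\epsilon}<w<M^{-1/3-\epsilon}$. Hence $J\simeq\frac13\ln M$.

By (15), $P_+$ carries no logarithm. We obtain, uniformly for $0<t\le{\rm const}\cdot\sqrt M$,

$$P(t)\simeq\tfrac23\,t\,e^{-t^2/2M}\ln M.\tag{25}$$

For all $t$ and all $M\ge2$, the same bounds give, with an absolute constant $C$,

$$P(t)\le C\,t\,e^{-H/4}\ln M,\qquad H\ge\frac{z^2}{2+z},\qquad z=\frac t{\sqrt M}.\tag{26}$$

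Equation (19) gives $t_*^2/(2M+t_*)\le\Lambda_3$, so $t_*=O(\sqrt M)$. Therefore $\mathbb E\,\hat g(t_*)\to1$ whenever $D\sqrt M\to0$. In that regime, Eqs. (6), (25) and (26) yield

$$16\chi_3=\tfrac13\,\Gamma\!\Big(\frac{\alpha+1}{2}\Big)(2M)^{(\alpha+1)/2}D^\alpha\ln M\,\big(1+o(1)\big)-1+o(1).$$

The sign changes at the width (24), which does satisfy $D\sqrt M\to0$. Uniqueness then proves (24).

At fixed $D$, and for any admissible $g$, Eqs. (25) and (26) give instead

$$\chi_3\simeq\frac{\pi}{24}\,g(0)\ln M\qquad(M\to\infty).\tag{27}$$

*Uniqueness of the critical inertia.* By (B) and (10), $\chi_3$ increases strictly with $M$ at every $D$, and it depends continuously on $M$. It is negative for small $M$, because $\mathbb E\,P(Y/D)\to0$ by (15), while $\mathbb E\,\Pi(Y/D)$ stays bounded away from zero by (B). It is positive for large $M$ by (27). Each $D$ thus has exactly one critical inertia. It follows that $D_{tc}$ is a strictly decreasing bijection, and hence continuous. This completes the proof.

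The two standard cases are:

| Distribution | $M\to0$ | $M\to\infty$ |
|---|---|---|
| Gaussian | $D_{tc}\simeq(2M)^{-1/2}$ | $D_{tc}\simeq(9/2\pi)^{1/4}M^{-3/4}(\ln M)^{-1/2}$ |
| Lorentzian | $D_{tc}\simeq M^{-1/2}$ | $D_{tc}\simeq3/(2M\ln M)$ |

The closure of Ref. [5] gives, in our units, $M=1/[D(3+D)]$ for the Lorentzian. It is therefore asymptotically exact at small inertia, but misses the logarithm at large inertia.

*Dependence on temperature.* Let $\nu_0$ be the dimensional width of the frequencies, so that $D=\gamma\nu_0/T$. Changing $T$ changes $M\propto T$ and keeps $MD=m\nu_0/\gamma$ fixed. The transition is first order exactly when $m\nu_0/\gamma>MD_{tc}(M)$.

By (23), $MD_{tc}\to0$ as $M\to0$, so for all stable laws the transition is first order at low temperature. By (24), the limit of $MD_{tc}$ as $M\to\infty$ is infinite for $\alpha>1$ and zero for $\alpha\le1$. Strong noise thus makes the transition continuous for Gaussian frequencies, but not for Lorentzian ones. For the latter, it is first order at both low and high temperature. Continuous transitions occur at intermediate temperatures if and only if $m\nu_0/\gamma<\max_M MD_{tc}(M)$.

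## Phase transitions in populations with distributed moments of inertia

For a distribution of moments, the cubic coefficient is $\bar\chi_3(D)=\int\chi_3(D,M)f(M)\,dM$. By (B), making any part of the population heavier increases $\bar\chi_3$. If all moments lie in $[M_1,M_2]$, the transition is continuous for $D<D_{tc}(M_2)$ and first order for $D>D_{tc}(M_1)$.

A small heavy component can decide the order. Equation (10) gives $\chi_3\ge-1/16$ for every rotor, while (27) is unbounded in $M$. At fixed $D$, *any positive fraction of sufficiently heavy rotors therefore makes the transition first order.*

Heavy components also destroy the uniqueness of the tricritical width. *For every admissible $g_1$ and every $n\ge0$, there is a population with $n+1$ values of the moment in which the order of the transition changes at least $2n+1$ times as $D$ grows.*

The case $n=0$ is the main result. Suppose that a population with $n+1$ moments has alternating signs $+,-,\dots,-$ of $\bar\chi_3$ at widths $D_1>\dots>D_{2n+2}$. Replace a fraction $M^{-1/2}$ of it by rotors with a large moment $M$.

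At each $D_i$, the new rotors contribute $O(M^{-1/2}\ln M)$ by (27), so the existing signs persist. At the width $D=M^{-1/2}<D_{2n+2}$, Eqs. (25) and (26) give

$$M^{-1/2}\chi_3\big(M^{-1/2},M\big)\simeq\frac{\ln M}{24}\;\mathbb E\big[Ye^{-Y^2/2}\big]\to\infty .$$

The remaining rotors contribute at least $-1/16$, so $\bar\chi_3>0$ at this width. At still smaller widths, $\bar\chi_3\to-1/16$. Two further sign changes have appeared, which completes the induction.

## Conclusion

We have proved that, for rotors with equal moments of inertia, continuous and first-order onset of synchrony are separated by a single monotone line. Each inertia has one tricritical width, and each width has one critical inertia. This establishes, for all inertias and for a whole class of frequency distributions, the change of order found numerically in Refs. [5,7]. The line has explicit asymptotics at both ends, with a logarithmic factor at large inertia. For distributed moments, the number of tricritical widths is unbounded.

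Our results concern coupling without phase shift, and they classify the stationary branch that emerges from the unsynchronized state. We have not excluded additional states far from this branch in the continuous regime. The quintic coefficient on the tricritical line and the dynamical stability of the synchronized states are also not treated here.
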